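\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathscr H}
\newcommand{\calL}{\mathscr L}
\newcommand{\OO}{\mathscr O}
\newcommand{\one}{\mathbf 1}
\newcommand{\embed}{\hookrightarrow}

\begin{document}

\title[Parabolic equations driven by Liouville fBm]
{A short proof of existence and regularity for parabolic equations driven by
Liouville fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ generate an analytic $C_0$-semigroup on a Banach space $E$, and let
$B$ be a $\gamma$-radonifying operator from a Hilbert space $H$ into $E$.
Brze\'zniak, van Neerven and Salopek proved that the equation
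\[ dU(t)=AU(t)\,dt+B\,dW_H^\beta(t),\qquad U(0)=0, \]
driven by a cylindrical Liouville fractional Brownian motion of order
$0<\beta<1$, has a mild solution in $L^p(\Omega;C^\alpha([0,T];E_\theta))$
whenever $\alpha+\theta<\beta$. We deduce this theorem from a single Bochner
integral and a bound on the norm of an indicator function.

The same argument covers classical fractional Brownian motion, as well as
second-order SPDEs in dimension $d<4\beta$ with noise that is white in space.
\end{abstract}

\maketitle

\section{Introduction}

Linear evolution equations with additive fractional noise were studied in
Hilbert spaces by Duncan, Maslowski and Pasik-Duncan \cite{DMP,PDM}, in the
semigroup framework of Da Prato and Zabczyk \cite{DZ}. Brze\'zniak, van Neerven
and Salopek \cite{BNS} passed to Banach spaces and to Liouville fractional
Brownian motion (fBm). Their main result on evolution equations
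\cite[Theorem 5.5]{BNS} concerns analytic semigroups $S$ on arbitrary Banach
spaces. It says that the stochastic convolution exists for every order
$0<\beta<1$ and is $\alpha$-H\"older continuous in the fractional domain space
$E_\theta$ if $\alpha+\theta<\beta$. In their proof, existence is treated
separately for $\beta<\frac12$ and $\beta\ge\frac12$. Regularity is then
obtained from a criterion for $\gamma$-boundedness, the Kalton--Weis multiplier
theorem, and the fractional norms of singular power functions.

Our aim is to prove the whole theorem without these tools. We use the identity
\begin{equation}\label{eq:idea}
S(t-u)=S(T)-\int_0^T\one_{(t-r,t)}(u)\,AS(r)\,dr,\qquad 0<u<t\le T.
\end{equation}
On the right, neither the operators nor the limits of integration depend on
$t$. Changing $t$ only slides a window of length $r$, and sliding it by $h$
costs at most a constant times $\min\{r,h\}^\beta$ in the norm of the noise.
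Existence, regularity in space and regularity in time then all follow from the
convergence of $\int_0^T r^{\beta-\alpha-\theta-1}\,dr$.

The proof is in Section \ref{sec:ev}. Sections \ref{sec:frac} and
\ref{sec:int} contain the definitions and the bound for indicators. No result
of \cite{BNS} is used. The outside ingredients are the smoothing estimates for
analytic semigroups, the equivalence of Gaussian moments and Kolmogorov's
criterion, all of which are needed in \cite{BNS} too. In Section \ref{sec:ex}
we recover the application to SPDEs. The separate results of \cite{BNS} on
non-analytic semigroups and on the comparison of two stochastic integrals are
not our subject.

\medskip
Let us indicate what is owed to earlier work. The closest antecedent is
\cite[Theorem 3.11]{BNS}, itself adapted from Kalton and Weis \cite{KW}, where
a differentiable integrand is written as a Bochner integral of indicators. It
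is used there to obtain existence at a fixed time when $\beta<\frac12$.

Identity \eqref{eq:idea} is also a form of integration by parts. With
$X=BW_H^\beta$ it leads to the known formula
\[ U(t)=S(t)X(t)-\int_0^tAS(t-u)(X(t)-X(u))\,du. \]
For Brownian noise, formulas of this kind appear in \cite{DZ,PV,OV}; for
stationary solutions with fractional noise see \cite{MS}. They give the
shortest alternative route that we know. On that route one first justifies the
formula by a stochastic Fubini argument. One then applies deterministic
H\"older estimates for parabolic equations (\cite{Sin}, \cite[Chapter 4]{Lun}),
whose proofs split an increment into several singular integrals. Here neither
step is needed. Our contribution is to keep the interval of integration fixed
and to put all dependence on $t$ into a scalar indicator. Bounding a second
difference by the smaller of its two steps is an old device, familiar from
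Marchaud's fractional derivative \cite{SKM}.

Other approaches to the regularity of stochastic convolutions include
factorisation \cite{DKZ} and Young integration \cite{GLT}. More general
fractional processes are treated in \cite{CMO}, under assumptions on the Banach
space.

\section{Fractional integration spaces}\label{sec:frac}

Fix $T>0$ and $0<\beta<1$. For $a>0$ the formula
\[ I^af(u):=\frac1{\Gamma(a)}\int_u^T(v-u)^{a-1}f(v)\,dv \]
defines a bounded injective operator on $L^2(0,T)$ \cite{SKM}; we put
$I^0f:=f$. The space of integrands $\HH$, written $H_{T-}^{\frac12-\beta}$ in
\cite{BNS}, is defined as follows. For $\beta\le\frac12$ it is the range of
$I^{\frac12-\beta}$, normed by $\|I^{\frac12-\beta}g\|_\HH:=\|g\|_{L^2}$. For
$\beta>\frac12$ it is the completion of $L^2(0,T)$ in the norm
$\|f\|_\HH:=\|I^{\beta-\frac12}f\|_{L^2}$.

For a real Hilbert space $H$, the same definitions in $L^2(0,T;H)$ give a
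Hilbert space $\HH(H)$, which is the Hilbert tensor product of $\HH$ and $H$.
By construction,
\begin{equation}\label{eq:embed}
\HH(H)\embed L^2(0,T;H)\quad\text{or}\quad L^2(0,T;H)\embed\HH(H).
\end{equation}

Our windows are the functions
\[ \chi_{r,t}:=\one_{((t-r)^+,\,t)},\qquad 0<r\le T,\quad 0\le t\le T. \]

\begin{lemma}\label{lem:window}
Indicators of intervals belong to $\HH$, and there is a constant $c=c_\beta$
such that, for $0\le s\le t\le T$ and $0<r\le T$,
\begin{align}
\|\one_{(s,t)}\|_\HH&\le c\,(t-s)^\beta,\label{eq:ind}\\
\|\chi_{r,t}-\chi_{r,s}\|_\HH&\le 2c\min\{r,t-s\}^\beta.\label{eq:window}
\end{align}
\end{lemma}

\begin{proof}
Let $k_t(u):=(t-u)^{\beta-\frac12}/\Gamma(\beta+\frac12)$ for $u<t$ and
$k_t(u):=0$ for $u\ge t$. Euler's beta integral gives
$I^{\frac12-\beta}k_t=\one_{(0,t)}$ if $\beta\le\frac12$, and
$I^{\beta-\frac12}\one_{(0,t)}=k_t$ if $\beta>\frac12$. In either case, by
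scaling,
\[ \|\one_{(s,t)}\|_\HH=\|k_t-k_s\|_{L^2(0,T)}\le\|k_t-k_s\|_{L^2(\R)}
=(t-s)^\beta\|k_1-k_0\|_{L^2(\R)}. \]
The last norm is finite: $k_1-k_0$ is locally square integrable since
$\beta>0$, and it is $O(|u|^{\beta-\frac32})$ at $-\infty$, with $\beta<1$.
This proves \eqref{eq:ind}.

Each of $\chi_{r,t}$ and $\chi_{r,s}$ is the indicator of an interval of length
at most $r$. Their difference also equals
$\one_{(s,t)}-\one_{((s-r)^+,(t-r)^+)}$ almost everywhere, and these two
intervals have length at most $t-s$. So \eqref{eq:window} follows from
\eqref{eq:ind}.
\end{proof}

\section{Stochastic integration}\label{sec:int}

We recall the definitions of \cite{BNS}. Let $E$ be a real Banach space and
$(\gamma_n)$ a sequence of independent standard Gaussian variables. The space
$\gamma(H,E)\embed\calL(H,E)$ of \emph{$\gamma$-radonifying operators} is the
completion of the finite rank operators in the norm
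\[ \Big\|\sum_{n=1}^Nh_n\otimes x_n\Big\|_{\gamma(H,E)}^2
:=\E\Big\|\sum_{n=1}^N\gamma_nx_n\Big\|^2
\qquad(h_1,\dots,h_N\text{ orthonormal}). \]
If $B\in\gamma(H,E)$ and $L\in\calL(E,F)$, then
$\|LB\|_{\gamma(H,F)}\le\|L\|\,\|B\|_{\gamma(H,E)}$. For $f\in\HH$ the operator
$f\otimes B:g\otimes h\mapsto[g,f]_\HH\,Bh$ satisfies
\begin{equation}\label{eq:tensor}
\|f\otimes B\|_{\gamma(\HH(H),E)}=\|f\|_\HH\|B\|_{\gamma(H,E)},\qquad
(f\otimes B)^*x^*=f\otimes B^*x^*.
\end{equation}
For $B$ of finite rank these facts are read off from the definition, because
the vectors $f\otimes h_n$ are orthonormal when $\|f\|_\HH=1$. They extend to
all $B$ by density.

An \emph{$H$-cylindrical Liouville fBm of order $\beta$} is a linear isometry
$W_H^\beta:\HH(H)\to L^2(\Omega)$ whose values are centred Gaussian variables.
It maps orthonormal vectors $g_n$ to independent standard Gaussians. Hence
\[ J\Big(\sum_{n=1}^Ng_n\otimes x_n\Big):=\sum_{n=1}^NW_H^\beta(g_n)\,x_n \]
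extends to an isometry $J:\gamma(\HH(H),E)\to L^2(\Omega;E)$, and
$J(LR)=LJ(R)$ for $L\in\calL(E,F)$. The Kahane--Khintchine inequality
\cite[Section 6.2]{HNVW} bounds the $L^q$-norm of a Gaussian sum in any Banach
space by a constant $K_q$ times its $L^2$-norm. Therefore
\begin{equation}\label{eq:moments}
\|J(R)\|_{L^q(\Omega;E)}\le K_q\|R\|_{\gamma(\HH(H),E)},\qquad 1\le q<\infty.
\end{equation}

A function $\Phi:(0,T)\to\calL(H,E)$ is \emph{stochastically integrable} if
there is an $R\in\gamma(\HH(H),E)$ such that, for every $x^*\in E^*$, the
function $\Phi^*x^*$ belongs to $\HH(H)$ and equals $R^*x^*$. We then say that
$\Phi$ \emph{represents} $R$ and put $\int_0^T\Phi\,dW_H^\beta:=J(R)$.

Functions on $(0,t)$ are integrated by extending them by zero. This extension
commutes with fractional integration, so it identifies the space $\HH$ built on
$(0,t)$ isometrically with a closed subspace of the one built on $(0,T)$. That
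subspace contains every $\chi_{r,t}$, so the construction at time $t$ below can
be read in either space.

Finally, we need \emph{Kolmogorov's criterion} \cite[Theorem I.2.1]{RY}. Let
$F$ be a Banach space, let $X:[0,T]\to L^q(\Omega;F)$ be $\delta$-H\"older
continuous with $\delta<1$, and let $0\le\alpha<\delta-\frac1q$. Then $X$ has a
version in $L^q(\Omega;C^\alpha([0,T];F))$. (Strong measurability is included:
successive dyadic piecewise linear interpolants of $X$ differ by
$O(2^{-n(\delta-\alpha-1/q)})$ in this space.)

\section{Evolution equations with an analytic semigroup}\label{sec:ev}

Let $A$ generate an analytic $C_0$-semigroup $S$ on $E$, and let
$B\in\calL(H,E)$. The problem
\begin{equation}\label{eq:ACP}
dU(t)=AU(t)\,dt+B\,dW_H^\beta(t),\quad t\in[0,T],\qquad U(0)=0,
\end{equation}
has a \emph{mild solution} if $S(t-\cdot)B$ is stochastically integrable on
$(0,t)$ for each $t\in(0,T]$. The solution is then the process
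$U(t):=\int_0^tS(t-u)B\,dW_H^\beta(u)$.

Fix $w$ above the growth bound of $S$. For $\theta\ge0$ let $E_\theta$ be the
domain of $(w-A)^\theta$, with norm $\|(w-A)^\theta x\|$. By
\cite[Sections 2.5, 2.6]{Paz}, $S$ is smooth on $(0,T]$ in the norm of
$\calL(E)$, with $\|AS(r)\|\le Cr^{-1}$ and
$\|S(r)\|_{\calL(E,E_\theta)}\le Cr^{-\theta}$. Differentiating
$S(r)=S(\varepsilon)S(r-\varepsilon)$ and then taking $\varepsilon=r/2$ gives
\begin{equation}\label{eq:analytic}
S\in C^1((0,T];\calL(E,E_\theta)),\qquad
\|S'(r)\|_{\calL(E,E_\theta)}\le Cr^{-1-\theta}.
\end{equation}

\begin{theorem}[{\cite[Theorem 5.5]{BNS}}]\label{thm:main}
Let $0<\beta<1$, let $S$ be an analytic $C_0$-semigroup on a Banach space $E$,
and let $B\in\gamma(H,E)$. Then \eqref{eq:ACP} has a mild solution $U$. If
$1\le p<\infty$, $\alpha,\theta\ge0$ and $\alpha+\theta<\beta$, then $U$ has a
version in
\[ L^p(\Omega;C^\alpha([0,T];E_\theta)). \]
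\end{theorem}

\begin{proof}
Put $F:=E_\theta$ and $\Psi(r):=S(r)B$. By \eqref{eq:analytic} there is a
constant $M$ with
\begin{equation}\label{eq:Psi}
\Psi\in C^1((0,T];\gamma(H,F)),\qquad
\|\Psi'(r)\|_{\gamma(H,F)}\le Mr^{-1-\theta}.
\end{equation}
For $t\in[0,T]$ define
\begin{equation}\label{eq:R}
R_t:=\chi_{T,t}\otimes\Psi(T)-\int_0^T\chi_{r,t}\otimes\Psi'(r)\,dr.
\end{equation}
By \eqref{eq:ind} and \eqref{eq:tensor}, the integrand is continuous on $(0,T]$
with values in $\gamma(\HH(H),F)$, and its norm is at most
$cMr^{\beta-\theta-1}$. So the integral converges in that space.

We claim that $\one_{(0,t)}S(t-\cdot)B$ represents $R_t$, viewed as an operator
into $E$. Let $x^*\in E^*$ and $\psi(r):=B^*S(r)^*x^*$. By \eqref{eq:tensor},
\[ R_t^*x^*=\chi_{T,t}\otimes\psi(T)-\int_0^T\chi_{r,t}\otimes\psi'(r)\,dr
\quad\text{in }\HH(H). \]
Since $\|\chi_{r,t}\|_{L^2}\le r^{1/2}$ and $\|\psi'(r)\|_H\le Cr^{-1}$, this
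integral converges in $L^2(0,T;H)$ as well, and by \eqref{eq:embed} it has the
same value there. We may therefore evaluate it at almost every point $u$. For
$u>t$ all terms vanish. For $0<u<t$ we have $\chi_{r,t}(u)=1$ exactly when
$r>t-u$, so
\[ (R_t^*x^*)(u)=\psi(T)-\int_{t-u}^T\psi'(r)\,dr=\psi(t-u). \]
This proves the claim. Thus the mild solution exists and is given by
$U(t)=J(R_t)\in L^2(\Omega;F)$.

Now choose $\delta$ with $\alpha<\delta<\beta-\theta$. By \eqref{eq:window},
$\|\chi_{r,t}-\chi_{r,s}\|_\HH\le 2c\,r^{\beta-\delta}|t-s|^\delta$. Inserting
this into \eqref{eq:R} and using \eqref{eq:moments}, we obtain for every
$1\le q<\infty$
\[ \|U(t)-U(s)\|_{L^q(\Omega;F)}\le 2cK_q|t-s|^\delta
\Big(T^{\beta-\delta}\|\Psi(T)\|_{\gamma(H,F)}
+M\int_0^Tr^{\beta-\delta-\theta-1}\,dr\Big). \]
The integral is finite. Take $q\ge p$ with $\frac1q<\delta-\alpha$ and apply
Kolmogorov's criterion.
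\end{proof}

All the versions obtained are continuous in $E$, hence indistinguishable, so
one version serves for all admissible $p,\alpha,\theta$.

\begin{remark}
An initial value $x\in E$ adds $S(t)x$ to the solution and does not affect
existence. As in the proof in \cite{BNS}, the regularity assertion concerns the
stochastic convolution. It holds for the sum when $x\in E_{\alpha+\theta}$, by
\cite[Theorem 2.6.13]{Paz}.
\end{remark}

\begin{remark}\label{rem:general}
The radonifying property of $B$ and the choice $F=E_\theta$ served only to
obtain \eqref{eq:Psi}. The theorem therefore holds, with $F$ in place of
$E_\theta$, for every $B\in\calL(H,E)$ and every Banach space $F\embed E$ for
which $\Psi=S(\cdot)B$ satisfies \eqref{eq:Psi}.
\end{remark}

\begin{remark}
The only properties of $\HH$ that we used are \eqref{eq:embed} and
\eqref{eq:ind}. The space of integrands of classical fBm with Hurst parameter
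$\beta$ has both: \eqref{eq:ind} is the formula for the variance of an
increment, and for \eqref{eq:embed} see \cite[Section 5.1]{Nua}. So the same
proof applies to cylindrical classical fBm for all $0<\beta<1$, without any
comparison of the two integrals.
\end{remark}

\section{An example}\label{sec:ex}

Let $\OO\subseteq\R^d$ be a bounded $C^2$-domain, and consider a uniformly
elliptic operator
\[ \sum_{i,j=1}^da_{ij}\partial_i\partial_j+\sum_{j=1}^db_j\partial_j+b_0,
\qquad a_{ij}\in C(\overline\OO),\quad b_0,\dots,b_d\in L^\infty(\OO). \]
For $2\le p<\infty$, its Dirichlet realisation $A_p$ in $L^p(\OO)$, with domain
$W^{2,p}\cap W_0^{1,p}$, generates an analytic $C_0$-semigroup $S_p$, which is
the restriction of $S:=S_2$. (See \cite[Section 3.1]{Lun}; the lower order
terms are a perturbation.) For $0<\eta<1$, the fractional domain space of $A_p$
of order $\eta$ embeds into $C^\nu(\overline\OO)$ if
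$0\le\nu<2\eta-\frac dp$ \cite[Theorem 1.6.1]{Hen}.

Noise that is white in space and Liouville fractional in time corresponds to
\eqref{eq:ACP} with $H=E=L^2(\OO)$, $A=A_2$ and $B$ the identity. Remark
\ref{rem:general} lets us treat this case without the extrapolation spaces used
in \cite{BNS}.

\begin{theorem}[{\cite[Theorem 6.1]{BNS}}]
Let $\frac d4<\beta<1$. Then this problem has a mild solution. It has a version
in $L^q(\Omega;C^\alpha([0,T];C^\nu(\overline\OO)))$ whenever $1\le q<\infty$,
$\alpha,\nu\ge0$ and $2\alpha+\nu<2\beta-\frac d2$.
\end{theorem}

\begin{proof}
Choose $\eta$ with $\frac\nu2<\eta<\beta-\alpha-\frac d4$, and then $p\ge2$
with $\nu+\frac dp<2\eta$. Let $F\embed C^\nu(\overline\OO)$ be the fractional
domain space of $A_p$ of order $\eta$.

Since $d\le3$, the Gagliardo--Nirenberg inequality
$\|f\|_\infty\le C\|f\|_{W^{2,2}}^{d/4}\|f\|_{L^2}^{1-d/4}$ shows that $S(r)$
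maps $L^2(\OO)$ into $C(\overline\OO)$ with norm at most $Cr^{-d/4}$. For an
orthonormal basis $(e_n)$ of $L^2(\OO)$, this means that
$\sum_n|S(r)e_n(\xi)|^2\le C^2r^{-d/2}$ for all $\xi\in\OO$. Moreover,
\[ \E\Big\|\sum_{n=m}^N\gamma_nS(r)e_n\Big\|_{L^p}^p
=\E|\gamma_1|^p\int_\OO\Big(\sum_{n=m}^N|S(r)e_n(\xi)|^2\Big)^{p/2}d\xi. \]
By dominated convergence, $S(r)\in\gamma(L^2,L^p)$ with norm at most
$C'r^{-d/4}$.

Differentiate $S(r)=S_p(r-\varepsilon)S(\varepsilon)$, apply
\eqref{eq:analytic} to $S_p$, and take $\varepsilon=r/2$. This gives
\eqref{eq:Psi} for $\Psi=S$ with $\theta=\eta+\frac d4$. As
$\alpha+\theta<\beta$, Remark \ref{rem:general} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BNS} Z. Brze\'zniak, J. van Neerven and D. Salopek, \emph{Stochastic
evolution equations driven by Liouville fractional Brownian motion},
Czechoslovak Math. J. \textbf{62} (2012), 1--27. Theorem numbers refer to
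arXiv:1001.4013.

\bibitem{CMO} P. \v Coupek, B. Maslowski and M. Ondrej\'at, \emph{Stochastic
integration with respect to fractional processes in Banach spaces},
arXiv:2012.09205.

\bibitem{DKZ} G. Da Prato, S. Kwapie\'n and J. Zabczyk, \emph{Regularity of
solutions of linear stochastic equations in Hilbert spaces}, Stochastics
\textbf{23} (1987), 1--23.

\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite
Dimensions}, Cambridge University Press, 1992.

\bibitem{DMP} T. E. Duncan, B. Maslowski and B. Pasik-Duncan, \emph{Fractional
Brownian motion and stochastic equations in Hilbert spaces}, Stoch. Dyn.
\textbf{2} (2002), 225--250.

\bibitem{GLT} M. Gubinelli, A. Lejay and S. Tindel, \emph{Young integrals and
SPDEs}, Potential Anal. \textbf{25} (2006), 307--326.

\bibitem{Hen} D. Henry, \emph{Geometric Theory of Semilinear Parabolic
Equations}, Lecture Notes in Math. 840, Springer, 1981.

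\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis,
\emph{Analysis in Banach Spaces, Volume II}, Springer, 2017.

\bibitem{KW} N. Kalton and L. Weis, \emph{The $H^\infty$-functional calculus
and square function estimates}, arXiv:1411.0472.

\bibitem{Lun} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in
Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{MS} B. Maslowski and B. Schmalfuss, \emph{Random dynamical systems and
stationary solutions of differential equations driven by the fractional
Brownian motion}, Stochastic Anal. Appl. \textbf{22} (2004), 1577--1607.

\bibitem{Nua} D. Nualart, \emph{The Malliavin Calculus and Related Topics},
2nd ed., Springer, 2006.

\bibitem{OV} M. Ondrej\'at and M. Veraar, \emph{On temporal regularity of
stochastic convolutions in $2$-smooth Banach spaces}, Ann. Inst. H. Poincar\'e
Probab. Statist. \textbf{56} (2020), 1792--1808.

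\bibitem{PDM} B. Pasik-Duncan, T. E. Duncan and B. Maslowski, \emph{Linear
stochastic equations in a Hilbert space with a fractional Brownian motion}, in:
Stochastic Processes, Optimization, and Control Theory, Springer, 2006,
201--221.

\bibitem{Paz} A. Pazy, \emph{Semigroups of Linear Operators and Applications to
Partial Differential Equations}, Springer, 1983.

\bibitem{PV} M. Pronk and M. Veraar, \emph{A new approach to stochastic
evolution equations with adapted drift}, J. Differential Equations \textbf{256}
(2014), 3634--3683.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian
Motion}, 3rd ed., Springer, 1999.

\bibitem{SKM} S. G. Samko, A. A. Kilbas and O. I. Marichev, \emph{Fractional
Integrals and Derivatives}, Gordon and Breach, 1993.

\bibitem{Sin} E. Sinestrari, \emph{On the abstract Cauchy problem of parabolic
type in spaces of continuous functions}, J. Math. Anal. Appl. \textbf{107}
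(1985), 16--66.

\end{thebibliography}

\end{document}
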